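# The parabolic–hyperbolic dichotomy for manifolds with a global spherical shell, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiose and Toma separated non-Kähler surfaces into hyperbolic and parabolic ones by means of divisors, exact positive currents and Green functions. We prove this dichotomy for all compact complex manifolds with a global spherical shell, in every dimension. In the hyperbolic case there is a unique weak Green function G, up to scale. Every plurisubharmonic function of subexponential growth on the universal cover is a convex function of G. This determines all exact positive (1,1)-currents.

## 1. Known results and new results

An *exact positive current* means a d-exact positive (1,1)-current. It lies in $L^2_{-1}$ if its local potentials lie in $W^{1,2}$. A *Green function* of X is a negative plurisubharmonic (psh) function G on a connected ℤ-cover, with deck generator γ, such that $G\circ\gamma=kG$ for some $k\ne1$ and G is pluriharmonic outside the preimage of a divisor.

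### What is known

Chiose and Toma call Inoue, Inoue–Hirzebruch and intermediate Kato surfaces *hyperbolic*. They call Hopf, Enoki and non-Kähler elliptic surfaces *parabolic*. Their main theorem [CT, Theorem 3.8] distinguishes the two groups by five properties of hyperbolic surfaces:

- (a) no nonzero effective divisor is homologically trivial;
- (b) all exact positive currents lie in $L^2_{-1}$;
- (c) their invariant $I(T)$ vanishes;
- (d) a Green function exists;
- (e) the algebraic dimension is zero, and the complement of some divisor is uniformized by $\mathbb D\times\mathbb C$.

This builds on work of Harvey–Lawson, Enoki, Dloussky–Oeljeklaus [DO], Toma [To] and Brunella [Br]; see also [CT2]. The theorem leaves question marks for possibly unknown surfaces. A proof of the Global Spherical Shell conjecture appeared in 2026, in a preprint of OpenAI [O] reworked by Li [Li]. It removes the question marks. The best known result is therefore a complete dichotomy in dimension two.

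Compact manifolds with a global spherical shell, called *Kato manifolds*, exist in every dimension $n\geq2$ [K]. Each has fundamental group ℤ and an associated contracting germ $F:(\mathbb C^n,0)\to(\mathbb C^n,0)$. For $n\ge3$, Istrati, Otiman, Pontecorvo and Ruggiero [IOP, IOPR] studied the case of monomial F, and distinguished Hopf, parabolic and hyperbolic types by invariant curves. I know of no version of the Chiose–Toma theorem for $n\ge3$. The surface proofs use the intersection form and normal forms for F. The local Green functions of Favre–Jonsson [FJ2] are also two-dimensional.

### What is new

Let X be a Kato manifold with universal cover $\tilde X$. Every exact positive current T has a potential u on $\tilde X$ with $u\circ\gamma-u$ constant (Lemma 1). For $T\in L^2_{-1}$, we write **$I(T)=0$** if $i\partial u\wedge\bar\partial u$ is d-exact on X. For surfaces this agrees with the original condition, by [CT, Propositions 2.4 and 2.5].

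A **weak Green function** is defined like a Green function, except that pluriharmonicity is replaced by the condition that $i\partial\bar\partial G$ has no mass on $\{G>-\infty\}$. Green functions are weak Green functions, by the support theorem for closed positive currents.

**Theorem A.** *For a Kato manifold X of any dimension $n\ge2$, the following are equivalent.*

0. *$DF(0)$ is nilpotent.*
1. *No nonzero effective divisor is homologically trivial over ℝ.*
2. *Every exact positive current lies in $L^2_{-1}$.*
3. *Some nonzero exact positive current lies in $L^2_{-1}$ and has $I(T)=0$.*
4. *X has a weak Green function.*
5. *Every exact positive current has zero Lelong numbers everywhere.*
6. *$\tilde X$ carries a nonconstant psh function that is bounded above.*

Say that u has *subexponential growth* if $u\le C_\varepsilon e^{\varepsilon\,\mathrm{dist}(\cdot,x_0)}$ for every $\varepsilon>0$, in a metric lifted from X.

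**Theorem B.** *Suppose that $DF(0)$ is nilpotent. Then $k=\lim(\operatorname{ord}_0F^m)^{1/m}>1$, and the following hold.*

*(i) X has a weak Green function G, unique up to a positive factor. It satisfies $G\circ\gamma=kG$, with γ as in §2.*

*(ii) Every psh function of subexponential growth on $\tilde X$ equals $\chi\circ G$ for a convex nondecreasing χ.*

*(iii) The function $U=-\log(-G)$ lies in $W^{1,2}_{loc}$, and $i\partial\bar\partial U=i\partial U\wedge\bar\partial U$. The exact positive currents are exactly*
$$c\,i\partial\bar\partial(U+h\circ U),$$
*where $c\ge0$ and h is continuous and $(\log k)$-periodic, with $1+h'+h''\ge0$. All of them lie in $L^2_{-1}$, have $I(T)=0$, and have zero Lelong numbers.*

*(iv) G is a Green function in the original sense if and only if the germs of sets $\{F^m=0\}$ stabilize. This holds whenever X is constructed by point blow-ups, in particular when $n=2$.*

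Part (ii) assumes no automorphy, and to my knowledge it is new even for surfaces. Section 7 shows that (d) and (e), read literally, can fail for hyperbolic threefolds, so the change to weak Green functions is necessary. Neither theorem uses [O] or [Li]. Those preprints enter only in the following supplement.

**Corollary C.** *Granting the Global Spherical Shell theorem, each of (1)–(6) characterizes hyperbolicity among all non-Kähler compact surfaces. Here $\tilde X$ in (6) is replaced by "some connected ℤ-cover".*

### Tools and credit

The volume estimates below follow a method from complex dynamics; see [FJ1]. The function ν in §4 plays the role of the eigenvaluation of [FJ2]. We also adapt Izumi's inequality, Datko's summability trick, the Choquet–Deny argument and Demailly's approximation of psh functions.

We freely use compactness of psh functions, Hartogs' lemma, the three-circles theorem and the Lelong–Jensen formula [De]. An inequality between psh functions that holds almost everywhere holds everywhere. We also use three standard facts.

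**(S1)** [Hö, §4.4] If $v<1$ is psh on the unit ball and $v(0)=0$, then $\int_{|z|<1/2}e^{-v}\le C_n$.

**(S2)** [OT] If v is psh on a ball of radius at most 1 and $v(x)>-\infty$, there is a holomorphic f on that ball with $f(x)=e^{v(x)}$ and $\int|f|^2e^{-2v}\le C_n$.

**(S3)** [BT, Fu] For psh $v_1,v_2$ with $v_2$ locally bounded, $\Delta\max(v_1,v_2)=\Delta v_1$ on $\{v_1>v_2\}$. A locally bounded psh v lies in $W^{1,2}_{loc}$, and $i\partial\bar\partial v$ does not charge pluripolar sets. For such v and smooth convex nondecreasing χ,
$$i\partial\bar\partial\chi(v)=\chi''(v)\,i\partial v\wedge\bar\partial v+\chi'(v)\,i\partial\bar\partial v.$$

## 2. Reduction to the germ

By Kato's theorem ([K]; see [IOPR, §2]), X is obtained from the following data:

- a proper modification $\pi:\hat{\mathbb B}\to\mathbb B$ of the unit ball, with $\hat{\mathbb B}$ smooth, which fails to be an isomorphism exactly over a finite set Z;
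- a holomorphic embedding $\sigma:\overline{\mathbb B}\to\hat{\mathbb B}$.

One glues the two boundary spheres of $A=\hat{\mathbb B}\setminus\sigma(\mathbb B)$ by $\sigma\pi$. Put $F=\pi\sigma$ and $J=\det DF$. After an automorphism of $\mathbb B$, we have $F(0)=0$ and $|F(z)|\le r_0|z|$ with $r_0<1$.

The critical set of π is $\pi^{-1}(Z)$. So either $DF(0)$ is invertible, or near 0
$$\{J=0\}=\{F=0\},\quad\text{and F is injective off this hypersurface.}\tag{2.1}$$

The cover $\tilde X$ is a chain of copies $A_j$ of A, $j\in\mathbb Z$, with the outer sphere of $A_j$ glued to the inner sphere of $A_{j+1}$. Let γ send $A_j$ to $A_{j-1}$. On $X_m=\bigcup_{j\le m}A_j$, define a holomorphic map $\Phi_m:X_m\to\mathbb B$ by $\Phi_m=F^{m-j}\pi$ on $A_j$. On $X_m$ we have
$$\Phi_{m+1}=F\circ\Phi_m=\Phi_m\circ\gamma .$$
In particular $\Phi_m\to0$ locally uniformly.

The set $Z_\infty=\{0\}\cup\bigcup_{j\ge0}F^j(Z)$ accumulates at most at 0. A point outside it has a unique maximal backward F-orbit, and this orbit is finite. Hence $\Phi_m$ is an isomorphism over $\mathbb B\setminus Z_\infty$.

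Psh functions extend across isolated points when $n\geq2$. So every psh u on $\tilde X$ gives psh functions $u_m$ on $\mathbb B$ with
$$u=u_m\circ\Phi_m,\qquad u_m=u_{m+1}\circ F,\qquad \sup_{\mathbb B}u_m\le\sup_{A_m}u.\tag{2.2}$$
The last inequality is the maximum principle. Conversely, a psh germ G with $G\circ F=kG$ defines a psh function $k^{-m}G\circ\Phi_m$ (m large) on $\tilde X$. We also call it G. It satisfies $G\circ\gamma=kG$.

**Lemma 1.** *The nonzero exact positive currents are the currents $i\partial\bar\partial u$ with u psh on $\tilde X$ and $u\circ\gamma=u-p$, $p>0$. The current determines u up to a constant.*

*Proof.* First, $\dim H^1(X,\mathcal O)=1$. For $n=2$ this follows from $b_1=1$.

For $n\ge3$, cover X by a spherical shell Σ and the interior $A^\circ$ of A. We have $H^1(\Sigma,\mathcal O)=H^1(\hat{\mathbb B},\mathcal O)=0$, so Mayer–Vietoris on $\hat{\mathbb B}$ gives $H^1(A^\circ,\mathcal O)=0$. Mayer–Vietoris on X and Hartogs extension then identify $H^1(X,\mathcal O)$ with the cokernel of $f\mapsto f-f\circ F$ on $\mathcal O(\mathbb B)$. The image consists of the g with $g(0)=0$, since one can take $f=\sum_{j\geq0} g\circ F^j$.

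Choose a smooth real τ on $\tilde X$ with $\tau\circ\gamma=\tau+1$. If $\bar\partial\tau=\bar\partial\varphi$ with φ defined on X, then $\tau-\varphi$ is holomorphic and its imaginary part descends to X. It is then constant, which is absurd. So $\bar\partial\tau$ spans $H^{0,1}(X)$.

Now let $T=dS$ with S real. Then $S^{0,1}=\bar\partial(c\tau+\varphi)$ for some $c\in\mathbb C$ and some distribution φ on X. So $u=2\operatorname{Im}(c\tau+\varphi)$ is a potential of T with $u\circ\gamma=u-p$.

Since $u_0\circ F=u_0-p$ and F contracts, $p\ge0$. If $p=0$, then u descends to X and is constant. Applying this to $\pm(u-u')$ for two potentials gives uniqueness. The converse holds because $i\partial\bar\partial u=d(i\bar\partial u)$. ∎

## 3. The parabolic case

**Lemma 2.** *Let B be the unit ball of $\mathbb C^d$. Let $f_m:B\to B(0,e^{-\tau_m})$, $m\geq0$, be local biholomorphisms with $\tau_m\ge2$ and $\|(Df_m)^{-1}\|\le e^{C\tau_m}$, where $C\geq 1$. If the psh functions $v_m$ are uniformly bounded above and $v_m=v_{m+1}\circ f_m$, then $v_0$ is constant.*

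*Proof.* Fix $B(z,r)\subset B$, and let $z_m$ be the orbit of z. Put
$$t_m=\tau_0+\dots+\tau_m,\qquad \mu=\sup_{B(z,r)}v_0,\qquad \mu_m=\sup_Bv_m.$$
The sequence $\mu_m$ is nondecreasing and bounded.

By lifting segments, $f_m\circ\dots\circ f_0(B(z,r))$ contains $B(z_{m+1},re^{-Ct_m})$. Also $f_m(B)\subset B(z_{m+1},2e^{-\tau_m})$. Apply the three-circles theorem to $v_{m+1}$ with these two radii and the radius $1/2$. It gives
$$\mu_m\le\theta_m\mu+(1-\theta_m)\mu_{m+1},\qquad\theta_m\ge c\,\tau_m/t_m .$$
Thus $\mu_{m+1}-\mu_m\ge\theta_m(\mu_0-\mu)$. Since $\sum\tau_m/t_m=\infty$ (Abel–Dini), we get $\mu=\mu_0$. Letting $r\to0$ gives $v_0(z)=\mu_0$. ∎

**Proposition 3.** *If $DF(0)$ is not nilpotent, then (1), (3) and (6) fail.*

*Proof.* **Failure of (1).** Let $\lambda\neq0$ be an eigenvalue of largest modulus, and let $\ell\ne0$ be a linear form with $\ell\circ DF(0)=\lambda\ell$. Near 0 we have $|F^m|=O(r^m)$ for some r with $r^2<|\lambda|$. Hence $w=\lim\lambda^{-m}\ell\circ F^m$ exists, with $w\circ F=\lambda w$ and $dw(0)=\ell$.

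The holomorphic function $W=\lambda^{-m}w\circ\Phi_m$ (m large) on $\tilde X$ satisfies $W\circ\gamma=\lambda W$. It has zeros because $\{w=0\}\not\subset Z_\infty$. Its divisor descends to X and is exact, by the Poincaré–Lelong formula.

If $DF(0)$ is singular, (2.1) gives $\{J=0\}=\{F=0\}=\{w=0\}$. In coordinates $(w,z')$ with $|w|<\eta$ and $|z'|<1$, we then have
$$F=(\lambda w,f(w,z')),\qquad |f|\le C|w|,\qquad|\det\partial_{z'}f|\ge|w|^N/C.\tag{3.1}$$

**Failure of (6).** Let u be psh on $\tilde X$ and bounded above. If $DF(0)$ is invertible, apply Lemma 2 on a small ball, with every $f_m$ equal to one high iterate of F. All the $u_j$ equal the same constant on this ball, so u is constant.

In case (3.1), take η small and apply Lemma 2 to $f_m=f(\lambda^mw,\cdot)$ for each $w\ne0$. This gives $u_j(w,z')=\omega_j(w)$, with $\omega_j(w)=\omega_{j+1}(\lambda w)$. The functions $t\mapsto\omega_j(\lambda^jt)$ patch to a subharmonic function on $\mathbb C^*$ that is bounded above. It is constant, and so is u.

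**Failure of (3).** Suppose that $u\in W^{1,2}_{loc}$ is psh, that $u\circ\gamma=u-p$ with $p>0$, and that $i\partial u\wedge\bar\partial u$ is exact. Let v be the potential of this last current given by Lemma 1. On $\mathbb B$, the current $\Theta=i\partial\bar\partial v_0$ has no mass on $Z_\infty$. So it is absolutely continuous and equals $i\partial u_0\wedge\bar\partial u_0$.

Let $\mathfrak n(x,\rho)$ be $\rho^{2-2n}$ times the mass of Θ on $B(x,\rho)$. Let $\varphi_x(t)$ be the mean of $u_0$ on $\{|z-x|=e^t\}$. Cauchy–Schwarz and the Lelong–Jensen formula give
$$\int_{-\infty}^{\log\rho}\varphi_x'(t)^2dt\le C\int_{0<|z-x|<\rho}\Theta\wedge(i\partial\bar\partial\log|z-x|)^{n-1}\le C\,\mathfrak n(x,\rho).$$
For small ρ, $|x|<\rho$ and $t<\log\rho$, it follows that
$$\sup_{B(x,e^t)}u_0\ge-C_\rho-C\sqrt{\mathfrak n(0,2\rho)\,|t|},\tag{3.2}$$
with C independent of ρ. On the other hand, $u_0\le C_\Omega-mp$ on $F^m(\Omega)$ for any ball $\Omega\Subset\mathbb B$.

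If $DF(0)$ is invertible, center Ω at 0. Then $F^m(\Omega)\supset B(0,e^{-Cm})$, which contradicts (3.2).

In case (3.1), take $\Omega=B(z,r)$ with closure disjoint from $\{w=0\}$. On Ω we have $\|(DF^m)^{-1}\|\le e^{Cm^2}$, so $F^m(\Omega)\supset B(F^mz,e^{-C'm^2})$. Letting $m\to\infty$ in (3.2) gives $p\le C\sqrt{\mathfrak n(0,2\rho)}$ for every small ρ.

So $v_0$ has positive Lelong number at 0, that is, $v_0\le c\log|z|+C$ with $c>0$. Then $v_0=v_0\circ F+\text{const}\le c\log|w|+C$. Hence Θ charges $\{w=0\}$, contradicting absolute continuity. ∎

## 4. The nilpotent case: construction of G

Assume in §§4–5 that $DF(0)$ is nilpotent. Let $s_1,\dots,s_r$ be the distinct prime factors of the germ J, and put $s=s_1\cdots s_r$. By (2.1), s divides every component of F. So $DF(0)$ has rank at most one, and $DF(0)^2=0$.

After a linear change of coordinates and a rescaling of s, we may assume that on $\{|z|\le3\}$ statement (2.1) holds and
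$$|F(z)|\le|z|/10,\qquad|F^2(z)|\le|z|^2,\qquad|F|\le|s|,\qquad|F|^N\le|J|\le1.$$
Let B be the unit ball in these coordinates. Normalize Lebesgue measure so that B has volume one, and let $\|\cdot\|$ be the $L^1(B)$ norm. For $m\ge1$ put
$$J_m=\det DF^m,\qquad L_m=-\log|F^m|,\qquad a_m=\|L_m\|.$$
Then $1\le L_m\le L_{m+1}$ and $L_{m+2}\ge2L_m$. Therefore
$$0\le-\log|J_m|\le N(L_1+\dots+L_m)\le4NL_m.\tag{4.1}$$
The mean value inequality on balls of radius 2 gives $L_m\ge4^{-n}a_m$ on B. Setting $\delta=4^{-n}/2$ and $\rho_m=e^{-\delta a_m}$, this reads
$$|F^m|\le\rho_m^2\quad\text{on }B.\tag{4.2}$$
The map $F^m$ is injective off a null set. A change of variables, Jensen's inequality and (4.1) give, for psh h on a domain $\Omega\supset F^m(B)$,
$$-\int_Bh\circ F^m\le\log\int_\Omega e^{-h}+Ca_m.\tag{4.3}$$

### Orders of vanishing

Write ord for the order at 0, and put $c_m=\operatorname{ord}F^m$. For a nonzero holomorphic germ f, write
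$$f\circ F=f^{(1)}\prod_is_i^{e_i(f)},$$
with $f^{(1)}$ divisible by no $s_i$. Note that $e_i(f)\ge\operatorname{ord}f$. Put $f^{(0)}=f$ and $f^{(q+1)}=(f^{(q)})^{(1)}$. By induction,
$$f\circ F^l=f^{(l)}\prod_{0\le q<l}\ \prod_i(s_i\circ F^{l-1-q})^{e_i(f^{(q)})}.\tag{4.4}$$

**Lemma 4.** *There are constants $k>\kappa>1$ and C such that, for all f, m and l:*

*(a) $k^m/C\le c_m\le k^m$;*

*(b) $\sum_{q,i}k^{-q}e_i(f^{(q)})\le C\operatorname{ord}f$ and $\operatorname{ord}f^{(l)}\le C\kappa^l\operatorname{ord}f$;*

*(c) the reduced equation of $f\circ F^l$ has order at most $C\kappa^l(1+\operatorname{ord}f)$.*

*Proof.* We may assume $d=\operatorname{ord}f\ge1$. By Weierstrass preparation, $|f|^{-1/d}$ is integrable near 0. Hence so is $|f\circ F^m|^{-1/d}|J_m|^2$. Polar coordinates give $\operatorname{ord}(f\circ F^m)\le d(2n+2\operatorname{ord}J_m)$. By (4.1),
$$\operatorname{ord}(f\circ F^m)\le Cc_m\operatorname{ord}f.\tag{4.5}$$
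Thus $c_mc_l\le c_{m+l}\le Cc_mc_l$. Fekete's lemma gives (a), and $k>1$ because $c_2\ge2$.

Take orders in (4.4), and use $\operatorname{ord}(s_i\circ F^j)\ge c_j$, (a) and (4.5). This gives the first inequality in (b).

Put $t_l=\sum_{q\ge l}k^{-q}\operatorname{ord}f^{(q)}$. That inequality, applied to $f^{(l)}$, gives
$$t_l\le Ck^{-l}\operatorname{ord}f^{(l)}=C(t_l-t_{l+1}).$$
So $t_l\le(1-1/C)^lt_0$, which proves the second inequality.

By induction, every prime factor of $f\circ F^l$ divides $f^{(l)}\prod_{q<l}s^{(q)}$. So (c) follows from (b). ∎

Apply (4.3) to $h=\log|f|/\operatorname{ord}f$; the case of a unit f is trivial. We obtain
$$\limsup_m a_m^{-1}\big\|\log|f\circ F^m|\big\|\le C\operatorname{ord}f.\tag{4.6}$$
Take for f a component of $F^l$ of order $c_l$, and use also $|F^l(z)|\le C_l|z|^{c_l}$. It follows that, for every $j\in\mathbb Z$,
$$k^j/C\le\liminf_m\frac{a_{m+j}}{a_m}\le\limsup_m\frac{a_{m+j}}{a_m}\le Ck^j.\tag{4.7}$$

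### The limit function

**Proposition 5.** *There are an infinite set $\mathcal S\subset\mathbb N$, a negative psh function G on B with $\|G\|=1$ and $G\circ F=kG$, and numbers $0\le\nu(f)\le C\operatorname{ord}f$ with the following property. For all germs $f\ne0$ and all $j\in\mathbb Z$,*
$$a_m^{-1}\log|f\circ F^{m+j}|\to k^j\nu(f)G,\qquad a_m^{-1}L_{m+j}\to-k^jG$$
*in $L^1(B)$, as $m\to\infty$ in $\mathcal S$.*

*Proof.* By (4.6), (4.7) and compactness of psh functions on $\{|z|<3\}$, a diagonal argument gives $\mathcal S$ along which all the limits
$$y_i(j)=\lim k^{-j}a_m^{-1}\log|s_i\circ F^{m+j}|$$
exist in $L^1(B)$. They are nonpositive and psh. Since $|s_i(z)|\le C|z|$, they satisfy $1/C\le\|y_i(j)\|\le C$.

Compose (4.4) with $F^{m+j-l}$, take logarithms, and divide by $k^ja_m$. As $m\to\infty$, the term containing $f^{(l)}$ has norm at most $Ck^{-l}\operatorname{ord}f^{(l)}+o(1)$. By Lemma 4, letting $l\to\infty$ gives
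$$k^{-j}a_m^{-1}\log|f\circ F^{m+j}|\to\sum_{q\ge0}\sum_ik^{-1-q}e_i(f^{(q)})\,y_i(j-1-q).\tag{4.8}$$
Taking $f=s_h$ shows that y solves the renewal equation
$$x_h(j)=\sum_{q,i}Q_{hi}(q)\,x_i(j-1-q),\qquad Q_{hi}(q)=k^{-1-q}e_i(s_h^{(q)}).\tag{4.9}$$
The matrix $Q=\sum_qQ(q)$ is finite, and all entries of $Q(0)$ are positive.

The numbers $\|y_i(j)\|=-\int_By_i(j)$ also solve (4.9). A limit point of their Cesàro means in j is a positive vector v with $Qv=v$.

We claim that every bounded real solution x is a constant multiple of v. Put $d_i(j)=(x_i(j)-x_i(j-1))/v_i$ and $\beta=\sup d$. By (4.9), $d_h(j)$ is a convex combination of earlier values of d. Each $d_i(j-1)$ has weight at least some fixed $\eta>0$. Hence
$$\beta-d_i(j-1)\le\eta^{-1}(\beta-d_h(j))\quad\text{for all }h,i,j.$$
If $\beta>0$, then $d_1\ge\beta/2$ on arbitrarily long intervals, contradicting boundedness of x. So $d\le0$, and the same argument for $-x$ gives $d=0$. Then $Qx=x$, and the Perron–Frobenius theorem proves the claim.

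Apply the claim to $x_i(j)=\int_B\varphi\,y_i(j)$ for all bounded φ. It gives $y_i(j)=v_iG$ for a single negative psh function G. Now (4.8) is the first asserted limit, with
$$\nu(f)=\sum_{q,i}k^{-1-q}e_i(f^{(q)})v_i.$$
This number is positive when $f(0)=0$. Rescale v and G so that the minimum of ν over the coordinate functions is 1. The second limit follows, and it gives $\|G\|=1$. Comparing the cases $j=0$ and $j=1$ along an almost everywhere convergent subsequence gives $G\circ F=kG$. ∎

### The Laplacian of G

For v psh on B, write $S_m(v)=\max_{|z|\le\rho_m}v$.

**Lemma 6.** *There are $\theta\in(0,1)$ and $m_0$ such that, for all $m\ge m_0$ and all psh v on B,*
$$S_m(v)\le\theta S_{m-2}(v)+(1-\theta)\int_Bv\circ F^m.$$

*Proof.* Put $\Lambda=(S_{m-2}-S_m)/\log(\rho_{m-2}/\rho_m)$. The denominator is at least $\delta a_m/2$. If $\Lambda=0$, then v is constant on $B(0,\rho_{m-2})$ and the claim is clear.

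Otherwise, for large m, the three-circles theorem gives $v<S_m+2\Lambda$ on $B(0,5\rho_m)$. Choose x with $|x|\le\rho_m$ and $v(x)=S_m$. Apply (S1) to $h=(v-S_m)/(2\Lambda)$ on $B(x,4\rho_m)$. This gives $\int_{B(x,2\rho_m)}e^{-h}\le C$. By (4.2) and (4.3),
$$S_m-\int_Bv\circ F^m\le C\Lambda a_m\le C'(S_{m-2}-S_m).$$
Take $\theta=C'/(1+C')$. ∎

**Proposition 7.** *$\Delta G$ has no mass on $\{G>-\infty\}$.*

*Proof.* Lemma 6 gives $S_m(G)\le-(1-\theta)k^m$. Put $\psi_m=a_m^{-1}\log|s\circ F^{m-1}|$. For large m this function is negative on B and pluriharmonic where it is finite. Along $\mathcal S$ it tends to $\beta G$, where $\beta=\nu(s)/k>0$.

Fix $j\ge0$ and put $t=C_1k^j$. By (4.7), we can choose $C_1$ independent of j so that $ta_m\ge\delta a_{m+j}$ for large m. On $\{\psi_m\le-t\}$ we then have $|F^m|\le\rho_{m+j}$, and therefore
$$G=k^{-m}G\circ F^m\le-(1-\theta)k^j=-3ct,\qquad c=\frac{1-\theta}{3C_1}.$$

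The continuous psh function $w_m=c(\max(\psi_m,-t)-t)$ takes values in $[-2ct,-ct]$. Its Laplacian is carried by $\{\psi_m=-t\}$, which lies in the open set $\{G<w_m\}$. Also $\{G>-ct\}\subset\{G>w_m\}$. By (S3),
$$\Delta\max(G,w_m)\ge\Delta w_m+\mathbf 1_{\{G>-ct\}}\Delta G.$$
Let $m\to\infty$ in $\mathcal S$, and then let $j\to\infty$. We obtain
$$\Delta G\ge c\beta\,\Delta G+\mathbf 1_{\{G>-\infty\}}\Delta G.$$
Restricting this inequality of measures to $\{G>-\infty\}$ proves the claim. ∎

## 5. Rigidity

The next lemma shows that polynomials of bounded degree, with arbitrarily varying coefficients, undergo little cancellation along orbits.

**Lemma 8.** *Let $p_m$ be polynomials of degree less than d. Suppose that $a_m^{-1}\log|p_m\circ F^m|$ converges in $L^1_{loc}(B)$ to a psh function h, along a subsequence of $\mathcal S$. If $G(z)>-\infty$ and $h(z)>-\infty$, there are $\alpha\ge0$ and $b\in\mathbb R$ with*
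$$h(z)\le\alpha G(z)+b,\qquad(\alpha+1)G+b\le h\ \text{ on }B.$$

*Proof.* Let M be the dimension of the space of polynomials of degree less than d. Fix l, to be chosen below. Order monomials by degree and then lexicographically. By Gaussian elimination, there is a basis $P_1,\dots,P_M$ of this space such that the germs $g_a=P_a\circ F^l$ have distinct lowest monomials.

Let $\xi=\sum\omega_iz_i\partial/\partial z_i$, with the real numbers $\omega_i$ linearly independent over ℚ. Distinct monomials are eigenvectors of ξ with distinct eigenvalues. So the lowest term of the Wronskian $\det(\xi^jg_a)_{0\le j<M,\,1\le a\le M}$ is the product of the lowest terms of the $g_a$ and a nonzero Vandermonde determinant. In particular, the Wronskian has order $\sum\operatorname{ord}g_a$.

Let R be the reduced equation of $\prod g_a$. The germs $R^j\xi^jg_a/g_a$ are holomorphic. By Lemma 4(c), their determinant E satisfies
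$$\operatorname{ord}E=\tbinom M2\operatorname{ord}R\le C_d\kappa^l,\tag{5.1}$$
with $C_d$ independent of l.

Write $p_m=\sum_a t_{a,m}P_a$ and $g=p_m\circ F^l$. Apply Cramer's rule to the system
$$R^j\xi^jg=\sum_a\frac{R^j\xi^jg_a}{g_a}\,t_{a,m}g_a\qquad(0\le j<M).$$
It gives $|E\,t_{a,m}g_a|\le C\max_{|\beta|<M}|\partial^\beta g|$ near 0. The neighbourhood and the constant do not depend on m.

Compose this inequality with $F^{m-l}$. The derivatives of these maps, up to any fixed order, are uniformly bounded on B. Inverting the chain rule therefore gives, on B,
$$|t_{a,m}|\,|P_a\circ F^m|\,|E\circ F^{m-l}|\,|J_{m-l}|^{2M}\le C\max_{|\beta|<M}|\partial^\beta(p_m\circ F^m)|.\tag{5.2}$$
By Cauchy's estimates on small balls and Hartogs' lemma, the upper limit of $a_m^{-1}\log$ of the right side is at most h at every point.

Pass to a subsequence along which $a_m^{-1}\log|t_{a,m}|\to b_a\in[-\infty,\infty]$ and all the relevant $L^1$ limits hold almost everywhere. Proposition 5, (4.1) and (5.2) give
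$$b_a+\Big(\nu(P_a)+k^{-l}\big(\nu(E)+8NM\big)\Big)G\le h.$$
In particular $b_a<\infty$. By (5.1) and $\kappa<k$, we can choose l so that $k^{-l}(\nu(E)+8NM)\le1$.

The triangle inequality gives $h\le\max_a(b_a+\nu(P_a)G)$. Both inequalities hold everywhere, since they compare psh functions. Choose a attaining the maximum at z, and take $\alpha=\nu(P_a)$ and $b=b_a$. ∎

**Proposition 9.** *Let $v_m\ge0$, $m\geq0$, be psh on B, with $v_m=v_{m+1}\circ F$. Suppose that $\mu_m=\sup_Bv_m$ grows subexponentially. At every $z\in B$ with $G(z)>-\infty$,*
$$v_0(z)=\sup\{\alpha G(z)+b:\ \alpha\ge0,\ \alpha G+b\le v_0\text{ on }B\}.$$

*Proof.* Since $v_m\circ F^j=v_{m-j}$, Lemma 6 gives $S_j(v_m)\le\theta S_{j-2}(v_m)+\mu_{m-j}$ for $m_0\le j\le m$. Iterating,
$$S_m(v_m)\le\sum_{i\ge0}\theta^i\mu_{2i}+\theta^{(m-m_0)/2}\mu_m\le K,$$
with K independent of m.

Fix $\varepsilon>0$ and put $N_m=a_m/\varepsilon$. By (S2), there is a holomorphic $f_m$ on $B(0,\rho_m)$ with
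$$f_m(F^mz)=e^{N_mv_0(z)},\qquad\int|f_m|^2e^{-2N_mv_m}\le C.$$
Then $|f_m|\le C\rho_m^{-n}e^{N_mK}$ on $B(0,\rho_m/2)$.

Fix $d>n+K/(\varepsilon\delta)$, and let $p_m$ be the Taylor polynomial of $f_m$ at 0 of degree less than d. On $\{|x|\le\rho_m^2\}$, Cauchy's estimates give
$$|f_m-p_m|\le C_d\,\rho_m^{d-n}e^{N_mK}\longrightarrow0.$$
Put $h_m=a_m^{-1}\log|p_m\circ F^m|$. By (4.2), these functions are uniformly bounded above on B. Since $v_0\ge0$ and $|J_m|\le1$, we also have
$$h_m(z)\to v_0(z)/\varepsilon,\qquad\int_Be^{2a_m(h_m-v_0/\varepsilon)}|J_m|^2\le C.$$

Along a subsequence of $\mathcal S$, the $h_m$ converge in $L^1_{loc}$ and almost everywhere to a psh function h, and $L_m/a_m\to-G$ almost everywhere. Hartogs' lemma gives $h(z)\ge v_0(z)/\varepsilon$. Fatou's lemma and (4.1) give $h+4NG\le v_0/\varepsilon$.

With α and b from Lemma 8, the function
$$\varepsilon\big((\alpha+1+4N)G+b\big)$$
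is at most $v_0$ on B. Its value at z is at least $v_0(z)+\varepsilon(1+4N)G(z)$. Let $\varepsilon\to0$. ∎

## 6. Proofs of the theorems

### Proof of Theorem B

Extend G to $\tilde X$ as in §2. The maps $\Phi_m$ are local isomorphisms off analytic sets. A closed positive current $i\partial\bar\partial G$ charges a proper analytic set only along hypersurfaces on which $G=-\infty$. So Proposition 7 shows that G is a weak Green function.

**(ii)** Let u have subexponential growth. Any three points of $\tilde X$ are sent into B by some $\Phi_j$. Apply Proposition 9 to $v_m=\max(u_{m+j}+t,0)$, and let $t\to\infty$. It follows that $u=\chi_0\circ G$ on $\{G>-\infty\}$, where $\chi_0$ is nondecreasing and satisfies the convexity inequality on the set $\mathcal I$ of finite values of G.

The function $\chi_0$ is finite, because the sets $\{G<t\}$ are nonempty and open. Since $k\mathcal I=\mathcal I$, the convex hull of $\mathcal I$ is $(-\infty,0)$. The supremum χ of the nondecreasing affine minorants of $\chi_0$ is therefore a finite convex extension of $\chi_0$ to $(-\infty,0)$. The psh functions u and $\chi\circ G$ agree almost everywhere, hence everywhere.

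**(i)** It remains to prove uniqueness. By (ii), any weak Green function has the form $G'=\chi(G)$. Suppose that χ is not affine. Replacing χ by a supporting line to the right of a suitable point, write $\chi=\chi_1+\chi_2$. Here both summands are convex and nondecreasing, and $\chi_1$ is nonconstant but vanishes near $-\infty$.

The current $i\partial\bar\partial\chi_1(G)\le i\partial\bar\partial G'$ is carried by a pluripolar set. Its potential is locally bounded, so it vanishes by (S3). Thus $\chi_1(G)$ is pluriharmonic and zero on an open set. It is then identically zero, which is impossible since $\sup G=0$. Hence χ is affine, and automorphy forces $G'=cG$.

**(iii)** Let χ be smooth, convex, nondecreasing and constant near $-\infty$. Applying (S3) to $\max(G,-t)$ with t large gives
$$i\partial\bar\partial\chi(G)=\chi''(G)\,i\partial G\wedge\bar\partial G.$$
Choose such functions $\chi_j$ with $\chi_j(-1)=0$ and $\chi_j''(t)\uparrow t^{-2}$. Then $\chi_j(G)\to U$ in $L^1_{loc}$. Monotone convergence gives $U\in W^{1,2}_{loc}$ and $i\partial\bar\partial U=i\partial U\wedge\bar\partial U$.

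Let $T=i\partial\bar\partial u\neq0$ be as in Lemma 1. Since u grows at most linearly, (ii) gives $u=\chi(G)$. The construction of χ shows that $\chi(kt)=\chi(t)-p$. So $u=\varphi(U)$, where
$$\varphi(x)=\chi(-e^{-x})=c(x+h(x)),\qquad c=p/\log k,$$
and h is continuous and $(\log k)$-periodic. Convexity of χ is equivalent to $\varphi'+\varphi''\ge0$, that is, to $1+h'+h''\ge0$. Conversely, every such h gives a convex χ tending to $-\infty$ at $-\infty$. This χ is nondecreasing, so it defines an exact positive current.

The function φ is Lipschitz, so $u\in W^{1,2}_{loc}$. For every $\varepsilon>0$ we have $u\ge\varepsilon G-C_\varepsilon$, so the Lelong numbers of u vanish.

Finally, put $\eta(x)=\int_0^\infty e^{-y}\varphi'(x-y)^2dy$. This function is periodic and Lipschitz, with $\eta'+\eta=(\varphi')^2$. Since $\bar\partial U\in L^2_{loc}$ and $\partial\bar\partial U\in L^1_{loc}$, the Leibniz rule applies:
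$$d\big(i\,\eta(U)\bar\partial U\big)=(\eta'+\eta)(U)\,i\partial U\wedge\bar\partial U=i\partial u\wedge\bar\partial u.$$
The form $\eta(U)\bar\partial U$ is γ-invariant. Hence $I(T)=0$.

**(iv)** Suppose that the germs stabilize. On a small invariant ball $B'$, the sets $\{F^m=0\}$ then equal one hypersurface H for all large m, and $F^{-1}(H)\cap B'=H$. The functions $\psi_m$ of Proposition 7 are pluriharmonic on $B'\setminus H$, so G is too. The sets $\Phi_m^{-1}(H)$ patch to a γ-invariant hypersurface of $\tilde X$. Thus G is a Green function.

Conversely, suppose that G is pluriharmonic off a divisor. By the Remmert–Stein theorem, the polar set of the germ G lies in one hypersurface germ. This polar set contains every $\{F^m=0\}$, because $G(0)=kG(0)$ forces $G(0)=-\infty$. So these increasing hypersurface germs stabilize.

If π is a composition of point blow-ups, then $F^m$ is a composition of point blow-ups and a local chart. So $\{F^m=0\}$ has normal crossings and at most n components, and the germs stabilize. For $n=2$, every π is of this kind. ∎

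### Proof of Theorem A

By Theorem B, (0) implies (2), (3), (4) and (5). The current of a nonzero effective divisor is not in $L^2_{-1}$ and has positive Lelong numbers. So each of (2) and (5) implies (1). Clearly (4) implies (6). By Proposition 3, each of (1), (3) and (6) implies (0). ∎

### Proof of Corollary C

The theorem of [O, Li] states that every minimal class VII surface with $b_2>0$ contains a global spherical shell. With the classical classification, it shows that every non-Kähler surface is a blow-up of a hyperbolic or parabolic surface. Theorem A covers those with a shell. The remaining ones are Inoue, Hopf or elliptic.

For Inoue surfaces, (1)–(6) follow from the description of their currents in [CT, Proposition 3.3]. The potentials are Lipschitz, so these properties persist under blow-up. For Hopf and elliptic surfaces, (1), (2), (3) and (5) fail by [CT, Proposition 3.7] and [CT2, Proposition 2.2].

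It remains to show that (6), and hence (4), fails for these surfaces. We may assume that X is minimal. A Hopf surface is covered by $\mathbb C^2\setminus\{0\}$, where psh functions bounded above are constant.

Let $X\to Y$ be elliptic, and let u be psh and bounded above on a ℤ-cover. The components over smooth fibres are copies of $\mathbb C^*$ or elliptic curves, and u is constant on each. In the first case a fixed power of γ preserves these components, so u descends to a compact surface.

In the second case the cover is also trivial over the multiple fibres, since ℤ is torsion-free. So u descends to a ℤ-cover of the compact curve Y, which is a parabolic Riemann surface. In both cases u is constant. ∎

## 7. Two hyperbolic threefolds

Each map below is a chart of a modification over 0, and has nilpotent differential. Restricting it to a small ball in adapted linear coordinates gives Kato data.

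**Criterion (d) can fail.** Let
$$F(x,y,z)=(xz,\ x,\ xz+x^2y).$$
Up to a linear automorphism of the target, this is $(x,x^2y,xz)$. That map is a chart of the blow-up of the origin followed by the blow-up of a line in the exceptional plane. Its critical set is $H_0=\{x=0\}$.

If $g=az+bx$ for germs a, b with $a(0)=1$ and $b(0)=0$, then
$$(g\circ F)/x=(a\circ F+b\circ F)\,z+y\,(a\circ F)\,x$$
has the same form. Starting from $g_1=z$, we obtain smooth hypersurface germs $H_j=\{g_j=0\}\ne H_0$ for $j\geq1$. The map F sends $H_j$ into $H_{j-1}$, and is a local isomorphism at a general point of $H_j$.

So $F^{j+1}$ vanishes on $H_j$ and $F^j$ does not. The germs $\{F^m=0\}$ therefore do not stabilize. By Theorem B, this threefold has a weak Green function but no Green function.

**Criterion (e) can fail.** This example is of the kind studied in [IOP]. The map $F=(x^2y,\ xy,\ x^2yz)$ is a composition of two point blow-up charts, and it preserves $z/(xy)$. The associated threefold satisfies (0)–(6), but it carries a nonconstant meromorphic function.
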